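\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Main Question}

\newcommand{\s}{\mathbf{s}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\self}{\mathsf{SELF}}
\newcommand{\other}{\mathsf{OTHER}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}
\title{Truthful Unit-Demand Auctions with\\ Non-Separable Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study truthful welfare maximization for $n$ unit-demand bidders and $m$ items when values are interdependent and signals are multi-dimensional. A constant approximation is known for \emph{separable} valuations, in which a bidder's own signal enters additively. Without separability, the only guarantees we are aware of are linear in $n$ or $m$.

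We show that for valuations that are subadditive over signals, the optimal ratio without separability is polylogarithmic. On the positive side, we give a truthful-in-expectation $O(\log^3(n+m))$-approximation for arbitrary signal spaces. It applies in particular to all valuations that are submodular over signals (SOS). On the negative side, separability is necessary for a constant approximation: with one item and two-dimensional signals, every truthful mechanism loses a factor of $\Omega(\log n/\log\log n)$. For one item we prove a matching upper bound.

Our mechanisms build on privatized values and on a decomposition of the welfare, both of which come from the study of the price of anarchy with interdependent values. The main new ingredient is a reservation rule in which each bidder holds back a number of items that grows with her own influence on the others. Whether the smaller SOS class admits a constant approximation remains open.
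\end{abstract}

\section{Introduction}

This paper is about assigning distinct items to unit-demand bidders when no bidder knows by herself what the items are worth. In the model of \emph{interdependent values (IDV)}~\cite{MW82}, each bidder holds a private signal, and her values are publicly known functions of everyone's signals. With several items, signals are naturally multi-dimensional, and truthful mechanisms generically cannot maximize welfare~\cite{JM01,JMMZ06}.

Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK19} showed that approximation is possible. They obtain a quarter of the optimal welfare in every combinatorial auction, under two assumptions. The first is that signals are substitutes, formalized as \emph{submodularity over signals (SOS)}. Their analysis uses it only through an inequality that already follows from \emph{subadditivity over signals}, the condition adopted in later work~\cite{MMR24,FMMR25}. The second is \emph{separability}: each value is a function of the bidder's own signal plus a function of the remaining signals. Separability fails as soon as two sources of value overlap.

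\begin{example}[Use or resell]\label{ex:running}
Bidder $i$ would derive $s_{i\ell}$ from using item $\ell$. She can instead resell it for a fraction $\beta\in(0,1)$ of its best use to someone else. Her value
$v_{i\ell}(\s)=\max\{s_{i\ell},\ \beta\max_{j\ne i}s_{j\ell}\}$
is SOS but not separable.
\end{example}

The authors of~\cite{EFFGK19} ask whether separability is necessary for a constant approximation, and they single out unit-demand bidders as an open case. Recent truthful mechanisms for matching still assume both subadditivity and separability~\cite{FMMR25}. This leads to the following question.

\begin{question*}
How well can a truthful mechanism approximate welfare for unit-demand bidders with multi-dimensional signals, if valuations are not separable?
\end{question*}

\subsection{Challenges}\label{sec:challenges}

A truthful mechanism presents each bidder with a menu that does not depend on her report, and gives her the option she likes best under her \emph{true} values. With separable valuations, prices can cancel the effect of the other bidders' signals, so her choice is determined by her own signal. Otherwise, bidder $k$'s signal may change the item that bidder $j$ chooses. The menu of $k$ must then avoid a choice that it cannot compute. This happens in two ways.

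\paragraph{Small effects.} If $j$ is nearly indifferent among many items, a tiny change in $k$'s signal can select any of them. Setting all of them aside for $j$ may leave nothing for anyone else.

\paragraph{Large effects on few items.} In Example~\ref{ex:running}, one high signal of $k$ makes an item attractive to everybody. It is natural to withdraw such items from sale. But the menu of $k$ cannot depend on which items were withdrawn because of $k$. Each withdrawal sends some bidder to her next choice, which displaces another bidder, and so on. The resulting chain may end at the item that $k$ was promised.

\subsection{Our Results}

Throughout, valuations are monotone and subadditive over signals, and truthfulness means ex-post incentive compatibility and individual rationality in expectation. We assume no single-crossing condition and no prior.

\paragraph{Single Item.}
With arbitrary signal spaces, the optimal approximation ratio is $\Theta(\log n/\log\log n)$ (Theorems~\ref{thm:single} and~\ref{thm:neg}). The lower bound uses only two-dimensional signals. Since separable subadditive valuations admit a factor of $4$, separability is necessary for a constant approximation in this class.

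\paragraph{Multiple Items.}
Our main positive result is a truthful $O(\log^3(n+m))$-approximation for unit-demand bidders with arbitrary signal spaces (Theorem~\ref{thm:multi}). Together with the lower bound, it shows that the optimal ratio is $(\log(n+m))^{\Theta(1)}$ in the worst case. To our knowledge, the guarantee is new even for SOS valuations with one real signal per bidder and item. There the previous bounds are the trivial ones, obtained by serving a random bidder or by selling a random item.

Our starting point is an idea of Eden, Feldman, Talgam-Cohen and Zviran~\cite{EFTZ21}. To bound the price of anarchy of simultaneous auctions, they rank bidders by \emph{privatized} values, in which all other signals are zeroed out. They then split the welfare into two terms, $\self$ and $\other$, and cover each one separately. We use this split to design truthful mechanisms. The term $\other$ can be collected without listening to the winners. When it is small, privatized values predict what the bidders will choose, apart from the two effects above. We handle small effects by random price perturbations. We handle large effects by letting each bidder reserve extra items according to her \emph{own} influence. Two bidders of similar influence then almost never collide, and there are only logarithmically many levels of influence.

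\paragraph{What Remains Open.}
Our negative result uses valuations that are subadditive but not SOS, with two signal coordinates for the same item. For the SOS class, in which~\cite{EFFGK19} posed their question, we therefore obtain only the upper bound, and we do not decide whether a constant is possible. We also leave open the exact exponent of the logarithm for multiple items. Our mechanisms are not universally truthful, and we make no claim about running time.

\subsection{Related Work}

\paragraph{Public Valuations.}
Maskin~\cite{Maskin92} observed that multi-dimensional signals preclude efficiency even for one item. With one-dimensional signals, one item and SOS valuations, the factor $4$ of~\cite{EFFGK19} was improved to $3.315$~\cite{LSZ22}, and to $2$ for binary signals~\cite{AT21}. Feldman~\cite{Feldman26} recently showed that the optimal factor for universally truthful mechanisms is $3$. Loiseau, Mauras and Xu~\cite{LMX26} study the complexity of finding optimal mechanisms. Online problems with subadditive valuations are treated in~\cite{MMR24,FMMR25}.

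\paragraph{Private Valuation Functions.}
Eden, Goldner and Zheng~\cite{EGZ22} determine each bidder's allocation in a market from which her signal has been deleted. This approach gives constant approximations for one item with SOS valuations~\cite{EFGMM23,EFMM24}. We also use one such market per bidder. In those papers a bidder only decides whether to buy, so the difficulties of Section~\ref{sec:challenges} do not arise.

\paragraph{Borrowed Techniques.}
Lemma~\ref{lem:other} is the sampling argument of~\cite{EFFGK19}. Posting a random price at a scale learned from a sample follows~\cite{DNS06}, and scaling down a fractional allocation before decomposing it follows~\cite{LS11}. The deferred coin flips in Claim~\ref{clm:warn} are in the style of~\cite{KP09}. Exponential perturbations are a standard way to limit near-ties (e.g.,~\cite{MPX13}), and our single-item rule is a soft maximum, as in~\cite{MT07}. Our lower bound uses complementary signals, like the linear lower bound for unrestricted valuations in~\cite{EFFG18}.

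\section{Preliminaries}

\subsection{Basic Problem Setting}

There are $n\ge2$ bidders and $m$ items. Bidder $i$ has a private signal $s_i$ in an arbitrary set $S_i$, which contains a null signal $0$. For a profile $\s$ and $A\subseteq[n]$, let $\s_A$ be the profile in which the signals outside $A$ are replaced by $0$. Bidder $i$'s value for item $\ell$ is $v_{i\ell}(\s)\ge0$, and the functions $v_{i\ell}$ are public. She values a bundle as its best item, so allocations are matchings.

\begin{definition}[Subadditivity over signals]
A valuation $v$ is \emph{monotone and subadditive over signals} if for every $\s$ and all $A,A'\subseteq[n]$,
\[
v(\s_A)\ \le\ v(\s_{A\cup A'})\ \le\ v(\s_A)+v(\s_{A'}).
\]
\end{definition}

We assume this of every $v_{i\ell}$. For a monotone SOS valuation, the set function $A\mapsto v(\s_A)$ is nonnegative and submodular, so the assumption holds.

\subsection{Mechanisms}

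A mechanism maps reported signals to a lottery over matchings and to payments. It is \emph{truthful} if, at every profile, when the others report their true signals, reporting her true signal maximizes each bidder's expected value minus payment and makes it nonnegative. A fixed lottery over truthful mechanisms is truthful. A mechanism is an \emph{$\alpha$-approximation} if at every profile its expected welfare is at least $\opt/\alpha$, where $\opt$ is the maximum value of a matching.

For a single item we drop the index $\ell$ and use two standard facts (see, e.g.,~\cite{EGZ22}). Fix the signals of all bidders but $j$.
\begin{enumerate}
\item[(F1)] In a truthful mechanism, if one signal gives $j$ a strictly higher value than another, then it gives her a weakly higher winning probability. This follows by adding the two incentive constraints.
\item[(F2)] If $j$ wins with probability $X(w)$, where $w$ is her value at the reported profile and $X$ is nondecreasing, then the payment $wX(w)-\int_0^wX(u)\,du$ makes truthful reporting optimal and individually rational.
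\end{enumerate}

\subsection{Decomposing the Welfare}

Given $\s$, define the \emph{true}, \emph{privatized} and \emph{external} values
\[
w_{i\ell}=v_{i\ell}(\s),\qquad p_{i\ell}=v_{i\ell}(\s_{\{i\}}),\qquad o_{i\ell}=v_{i\ell}(\s_{[n]\setminus\{i\}}).
\]
The value $p_{i\ell}$ depends only on $s_i$, while $o_{i\ell}$ does not depend on $s_i$. Moreover,
\begin{equation}\label{eq:sandwich}
p_{i\ell}\ \le\ w_{i\ell}\ \le\ p_{i\ell}+o_{i\ell}.
\end{equation}
Let $\self$ and $\other$ be the maximum weights of a matching under $p$ and under $o$, respectively. We obtain the following variant of the decomposition in~\cite{EFTZ21}:
\begin{equation}\label{eq:decomp}
\opt\ \le\ \self+\other.
\end{equation}

The \emph{sampling mechanism} places each bidder in a set $A$ independently with probability $1/2$. It matches the bidders outside $A$ so as to maximize the weights $v_{i\ell}(\s_A)$, and it charges nothing.

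\begin{lemma}\label{lem:other}
The sampling mechanism is truthful, and its expected welfare $\SW_{\rm sam}$ is at least $\other/4$.
\end{lemma}

\begin{proof}
No bidder's report affects her own outcome. Consider a pair $(i,\ell)$ in the matching that defines $\other$. With probability $1/2$ we have $i\notin A$. In that case $A$ and its complement in $[n]\setminus\{i\}$ are identically distributed, so subadditivity gives $\E[v_{i\ell}(\s_A)\mid i\notin A]\ge o_{i\ell}/2$. Sum over the pairs, and use $w_{i\ell}\ge v_{i\ell}(\s_A)$.
\end{proof}

\section{Single Item: A Positive Result}

With one item, the decomposition alone gives the optimal order of magnitude. We discount each bidder's true value by her external value, and let the result compete with the privatized values of her rivals.

\begin{theorem}\label{thm:single}
For a single item and arbitrary signal spaces, there is a truthful mechanism with approximation ratio $O(\log n/\log\log n)$.
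\end{theorem}

\begin{proof}
Assume $n\ge3$, and let $\beta=\ln n$ and $a_j=\max\{w_j-o_j,0\}$. Bidder $j$ wins with probability
\[
x_j=\frac{a_j^\beta}{a_j^\beta+\sum_{i\ne j}p_i^\beta},
\]
where $x_j=0$ if $a_j=0$. This probability is nondecreasing in $w_j$ and is otherwise independent of $j$'s report, so (F2) applies. By~\eqref{eq:sandwich} we have $a_j\le p_j$. Hence $x_j\le p_j^\beta/\sum_ip_i^\beta$ whenever $x_j>0$, and the rule is feasible. We run this rule and the sampling mechanism with probability $1/2$ each.

Let $\lambda=\ln\ln n/(30\ln n)$. If $\other\ge\lambda\cdot\self$, the theorem follows from~\eqref{eq:decomp} and Lemma~\ref{lem:other}. Otherwise $\opt\le2\cdot\self$, and we consider $J=\{j:p_j\ge\self/e^2\}$. The bidders outside $J$ contribute at most $n\cdot n^{-2}\cdot\self^\beta$ to $\sum_ip_i^\beta$, so $J$ contributes at least half of this sum. For $j\in J$ we have $o_j/p_j\le e^2\lambda\le1/2$, and therefore
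\[
\left(\frac{a_j}{p_j}\right)^\beta\ \ge\ \left(1-\frac{o_j}{p_j}\right)^\beta\ \ge\ \exp(-2e^2\lambda\beta)\ \ge\ \frac1{\sqrt{\ln n}}.
\]
Since $x_j\ge a_j^\beta/\sum_ip_i^\beta$, a bidder in $J$ wins with probability at least $1/(2\sqrt{\ln n})$. Her value is at least $\self/e^2$, so in this case the ratio is $O(\sqrt{\log n})$.
\end{proof}

\section{Multiple Items: A Positive Result}

In this section we prove our main theorem.

\begin{theorem}\label{thm:multi}
For $n$ unit-demand bidders, $m$ items and arbitrary signal spaces, there is a truthful mechanism with approximation ratio $O(\log^3(n+m))$.
\end{theorem}

\subsection{The Mechanism}

\paragraph{Intuition.}
We post prices of a random scale $\pi$ and visit the buyers in order. Each buyer \emph{reserves} her best remaining items according to her privatized values, and later buyers cannot take these items. We want each buyer's true choice to be one of the items reserved for her.

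To keep true values close to privatized ones, we withdraw items on which some signal has a large effect. Say that $r_k$ items are withdrawn because of buyer $k$. Her menu must be computed as if they were still for sale. However, returning $r_k$ items to the process adds at most $r_k$ available items at any later time. So if an earlier buyer $j$ reserves somewhat more than $r_k$ items, then her true choice is protected in $k$'s computation.

We cannot let everyone reserve $\max_kr_k$ items. We can afford to let $j$ reserve about $r_j$ items, because $\sum_jr_j$ can be charged to $\other$. This protects $j$ from every $k$ with $r_k\approx r_j$. Each item is then chosen at most once per level of influence, and dividing all probabilities by the number of levels restores feasibility.

\paragraph{Notation.}
Let $N=n+m$ and $L=\lceil12\log_2N\rceil$, so that $L\ge20$. Let $P_i=\max_\ell p_{i\ell}$. All graphs are bipartite, with bidders on one side and items on the other. Ties are broken, and maximal matchings are selected, by fixed rules. Figure~\ref{fig:mech} describes the \emph{reservation auction}.

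\begin{figure}[H]
\noindent\fbox{\begin{minipage}{0.97\textwidth}
The reservation auction\\
\textbf{Input:} Reported signals $\s$.\\
\textbf{Output:} A lottery over matchings, and payments.
\begin{enumerate}
\item \emph{Sample.} Place each bidder in $A$ independently with probability $1/2$. The remaining bidders form the set $B$ of \emph{buyers}. Draw $t$ uniformly from $[L]$ and set
\[
\pi=2^{-t}\max_{i\in A}P_i,\qquad\delta=\pi/L,\qquad\eta=\pi/(2L^2).
\]
If $A=\emptyset$ or $\pi=0$, sell nothing.

\item \emph{Measure influence.} Start with $Z=\emptyset$. For $k=1,\dots,n$, take a maximal matching among the edges of
\[
H_k=\{(j,\ell):j\ne k,\ v_{j\ell}(\s_{\{k\}})\ge\eta\}
\]
that have no endpoint in $Z$. Let $r_k$ be its size and $W_k$ its set of vertices. If $k\in A$, add $W_k$ to $Z$.

At the end, add to $Z$ the vertices of a maximal matching of
\[
H_A=\{(j,\ell):j\in B,\ v_{j\ell}(\s_A)\ge\eta/2\}.
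\]
The \emph{level} $h_k$ of buyer $k$ is the least power of two that is at least $r_k+L$.

\item \emph{Perturb prices.} Draw independent $g_{j\ell}\in\{0,\dots,L\}$ with $\Pr[g_{j\ell}\le a]=2^{a-L}$ for $a=0,\dots,L$. The price of $\ell$ for buyer $j$ is $\pi_{j\ell}=\pi+\delta g_{j\ell}$, and its \emph{score} is $q_{j\ell}=p_{j\ell}-\pi_{j\ell}$. The item is \emph{acceptable} to $j$ if $q_{j\ell}>-\delta$.

\item \emph{Reserve.} The \emph{reservation process} from a set of items visits the buyers in index order. Buyer $j$ removes the $18h_j$ remaining acceptable items of highest score, or all of them if there are fewer.

For each buyer $k$, let $V^k$ be the set of items outside $Z\cup\bigcup_{i\in B\setminus\{k\}}W_i$. Let $V^k_j$ be the set that remains just before $j$'s turn in the process from $V^k$.

\item \emph{Pick.} Buyer $j$ is \emph{suspended} if $o_{j\ell}>\delta$ for some $\ell\in V^j$. If she is not suspended, she \emph{picks} the item of $V^j_j$ that maximizes $w_{j\ell}-\pi_{j\ell}$, provided that this maximum is positive.

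\item \emph{Scale.} With $A$ and $t$ fixed, give item $\ell$ to buyer $j$ with probability
\[
x_{j\ell}=\Pr_g[j\text{ picks }\ell]/L.
\]
Charge her $1/L$ times the expected price of her pick, counted as $0$ when she picks nothing.
\end{enumerate}
\end{minipage}}
\caption{The reservation auction.}\label{fig:mech}
\end{figure}

A bidder in $A$ cannot buy, so we need a separate rule for a bidder who dominates the market. In the \emph{top auction}, each bidder $j$ is offered any one item at the price $\max_{i\ne j}P_i+\max_\ell o_{j\ell}$. She buys her best item if its value strictly exceeds this price. By~\eqref{eq:sandwich}, a bidder who buys has $P_j>\max_{i\ne j}P_i$, so at most one bidder buys. The price does not depend on her report, so the auction is truthful.

\paragraph{The Main Lemmas.}
Fix a bidder $i^*$ who maximizes $P_i$, and write $P^*=P_{i^*}$. Let $\self^-$ be the maximum weight under $p$ of a matching that omits $i^*$. Let $\SW_{\rm res}$ and $\SW_{\rm top}$ be the expected welfare of the two auctions. The following lemmas are proved in Sections~\ref{sec:feasible} and~\ref{sec:self}.

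\begin{lemma}\label{lem:feasible}
The reservation auction is feasible and truthful.
\end{lemma}

\begin{lemma}\label{lem:self}
$\self^-\le O(L^3)\cdot(\SW_{\rm res}+\other)+P^*/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Run the sampling mechanism, the top auction and the reservation auction with probability $1/3$ each. If $i^*$ buys in the top auction, then $\SW_{\rm top}\ge P^*$. Otherwise $P^*$ is at most her price, which is at most $\self^-+\other$. In both cases,
\[
P^*\ \le\ \SW_{\rm top}+\self^-+\other.
\]
Substituting this into Lemma~\ref{lem:self} and rearranging shows that $\self^-$, and hence also $P^*$, is at most $O(L^3)\cdot(\SW_{\rm res}+\SW_{\rm top}+\other)$. By~\eqref{eq:decomp} and Lemma~\ref{lem:other},
\[
\opt\ \le\ P^*+\self^-+\other\ \le\ O(L^3)\cdot(\SW_{\rm res}+\SW_{\rm top}+\SW_{\rm sam}).\qedhere
\]
\end{proof}

\subsection{Feasibility and Truthfulness}\label{sec:feasible}

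Fix the reports, $A$ and $t$, so that only the perturbations $g$ are random. We compare the buyers' processes with a \emph{reference process}. It starts from the set $V^0$ of items outside $Z\cup\bigcup_{i\in B}W_i$, and $V^0_j$ denotes what remains just before $j$'s turn.

\begin{claim}\label{clm:stable}
For all buyers $j,k$ and every $g$, we have $V^0_j\subseteq V^k_j$ and $|V^k_j\setminus V^0_j|\le r_k$.
\end{claim}

\begin{proof}
The starting sets satisfy both conditions, because $W_k$ contains $r_k$ items. It suffices to check that one buyer's turn preserves them. Suppose that she may remove $b$ items, and compare her turn on two sets $U\subseteq V$. An item survives in $U$ only if it is unacceptable or $U$ contains $b$ acceptable items that she ranks above it. In either case it also survives in $V$. She removes at least as many items from $V$ as from $U$, so the difference in size does not grow.
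\end{proof}

Next we bound the number of near-ties. By the choice of the distribution, for every real $u$,
\begin{equation}\label{eq:doubling}
\Pr[g_{j\ell}\le u+1]\ \le\ 2\Pr[g_{j\ell}\le u]+2^{-L}.
\end{equation}
The same holds with strict inequalities inside both probabilities, since $g_{j\ell}$ is an integer.

\begin{claim}\label{clm:ties}
Fix a buyer $j$, an integer $h\ge L$ and a set $D$ of more than $18h$ items. There is a number $y$ such that, with probability at least $1-2N^{-4}$, at least $h$ items of $D$ have score $q_{j\ell}\ge y$, and fewer than $18h$ have score $q_{j\ell}\ge y-\delta$.
\end{claim}

\begin{proof}
Let $\mu(y)=\sum_{\ell\in D}\Pr[q_{j\ell}\ge y]$. This function is nonincreasing and left-continuous, and it ranges from $|D|$ to $0$. Let $y$ be the largest number with $\mu(y)\ge2h$. By~\eqref{eq:doubling} and $m2^{-L}\le1$, we have $\mu(u-\delta)\le2\mu(u)+1$ for every $u$. Applying this twice gives
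\[
\mu(y-\delta)\ \le\ 4\mu(y+\delta)+3\ <\ 8h+3\ \le\ 9h.
\]
Both counts are sums of independent indicators. By the Chernoff bounds, the first is below $h$ with probability at most $e^{-h/4}$, and the second reaches $18h$ with probability at most $e^{-3h}$. Each of these is at most $N^{-4}$, since $h\ge12\log_2N$.
\end{proof}

The next claim is the heart of the argument.

\begin{claim}\label{clm:collide}
Two buyers of the same level pick the same item with probability at most $2N^{-4}$.
\end{claim}

\begin{proof}
Let the buyers be $j<k$, with $h_j=h_k=h>r_k$. Condition on the perturbations of the buyers before $j$. This fixes $D=V^k_j$ and $V^0_j$, and leaves $j$'s scores independent. If $|D|>18h$, assume that the event of Claim~\ref{clm:ties} holds. Suppose that $j$ picks item $c$. We show that $c\notin V^k_k$, so that $k$ cannot pick it.

Buyer $j$ is not suspended. By~\eqref{eq:sandwich}, every $\ell\in V^j_j$ therefore satisfies
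\[
q_{j\ell}\ \le\ w_{j\ell}-\pi_{j\ell}\ \le\ q_{j\ell}+\delta.
\]
Her pick has positive surplus, so $c$ is acceptable. It also has maximum surplus in $V^j_j$, which contains $V^0_j$ by Claim~\ref{clm:stable}. Hence
\begin{equation}\label{eq:nearbest}
q_{jc}\ \ge\ q_{j\ell}-\delta\qquad\text{for every }\ell\in V^0_j.
\end{equation}

We distinguish three cases.

\textbf{Case 1:} $c\notin D$. Then $c\notin V^k_k$, because $V^k_k\subseteq D$.

\textbf{Case 2:} $c\in D$ and $|D|\le18h$. Then $j$ reserves every acceptable item of $D$ in the process from $V^k$, including $c$.

\textbf{Case 3:} $c\in D$ and $|D|>18h$. At least $h>r_k$ items of $D$ have score at least $y$. By Claim~\ref{clm:stable}, one of them lies in $V^0_j$, so~\eqref{eq:nearbest} gives $q_{jc}\ge y-\delta$. Fewer than $18h$ items of $D$ have such a score. Thus $j$ reserves $c$ in the process from $V^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
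Levels are powers of two in $[L,2(m+L))$, so there are at most $\log_2N+2\le L-1$ of them. By Claim~\ref{clm:collide} and a union bound, with probability at least $1-n^2N^{-4}\ge1-1/n$ no two buyers of the same level pick the same item. The expected number of buyers who pick a given item is therefore at most $(L-1)+n\cdot(1/n)=L$. Hence all column sums of $x$ are at most $1$, and so are all row sums. By the Birkhoff--von Neumann theorem, such a matrix gives the marginals of a lottery over matchings. This holds at every reported profile.

For truthfulness, fix $A$ and $t$. A bidder in $A$ receives and pays nothing. The number $\pi$ and the set $Z$ depend only on $\s_A$. For a buyer $i$, the set $W_i$, the level $h_i$ and the scores $q_{i\ell}$ depend only on $\s_A$, $s_i$ and $g$. It follows that for each $g$, buyer $j$'s menu $V^j_j$, her prices and her suspension are all independent of her report. Her expected utility is $1/L$ times the expectation over $g$ of the true surplus of her pick. A truthful report maximizes this surplus for every $g$ and makes it nonnegative.
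\end{proof}

\subsection{Bounding $\self$}\label{sec:self}

If $P^*=0$, then Lemma~\ref{lem:self} is trivial, so assume $P^*>0$. Until the final proof, fix $t$ and condition on $i^*\in A$. Then $\pi=2^{-t}P^*$ is fixed, and the other bidders' coins remain independent and fair. Let $\nu$ be the maximum size of a matching in
\[
G=\{(j,\ell):o_{j\ell}\ge\eta/2\},
\]
and let $\varepsilon=nm2^{-L}$. We first show that withdrawals and suspensions are few.

\begin{claim}\label{clm:warn}
\begin{enumerate}
\item[(i)] $Z$ contains at most $2\nu$ bidders and at most $2\nu$ items.
\item[(ii)] $\E[\sum_{k\in B}r_k]\le\nu$.
\item[(iii)] The expected number of suspended buyers is at most $3\nu+\varepsilon$.
\end{enumerate}
\end{claim}

\begin{proof}
By monotonicity, $H_A$ and all the $H_k$ are subgraphs of $G$. The matchings chosen for the bidders $k\in A$ are vertex-disjoint, so their union is a matching in $G$ and $\sum_{k\in A}r_k\le\nu$. The matching in $H_A$ also has size at most $\nu$. This proves~(i).

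For $k\ne i^*$, the number $r_k$ is determined by the coins of the earlier bidders, and is independent of $k$'s own coin. Thus $\E[r_k\I_{k\in B}]=\E[r_k\I_{k\in A}]$. Summing over these $k$ proves~(ii).

For~(iii), the expected number of buyers in $Z\cup\bigcup_{k\in B}W_k$ is at most $3\nu$. Consider any other buyer $j$ who is suspended because of an item $\ell\in V^j$. The pair $(j,\ell)$ has no endpoint in $Z$, and none in any $W_k$ with $k\ne j$. By maximality of the matchings, it belongs neither to $H_A$ nor to any $H_k$. Define $f(S)=v_{j\ell}(\s_S)$ for $S\subseteq[n]\setminus\{j\}$. Then
\begin{equation}\label{eq:diffuse}
f([n]\setminus\{j\})>\delta=2L\eta\qquad\text{and}\qquad f(\{k\})<\eta\ \text{ for all }k\ne j,
\end{equation}
and in addition $f(A)<\eta/2$.

Condition~\eqref{eq:diffuse} does not involve the remaining coins, so fix a pair that satisfies it. Repeatedly remove from $[n]\setminus\{j\}$ an inclusion-minimal set $S$ with $f(S)\ge\eta$, until no such set remains. By subadditivity, each removed set has $f(S)<2\eta$. The final remainder has value below $\eta$. So if $a$ sets were removed, then $2L\eta<(2a+1)\eta$, which gives $a\ge L$.

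Each removed set satisfies $f(S\cap A)+f(S\setminus A)\ge\eta$. By symmetry, $f(S\cap A)\ge\eta/2$ with probability at least $1/2$, and conditioning on $i^*\in A$ can only raise this probability. The sets are disjoint, so these events are independent. Hence the probability that $j\in B$ and $f(A)<\eta/2$ is at most $2^{-L}$. Summing over all pairs gives $\varepsilon$.
\end{proof}

Fix a matching that attains $\self^-$, and let $K$ be the number of its pairs with $p_{j\ell}>2\pi$. Let $X$ be the number of buyers who pick an item.

\begin{claim}\label{clm:scale}
$K\le290L\cdot\E[X]+880L\nu+1/32$.
\end{claim}

\begin{proof}
Consider the reference process. Let $Y$ be the number of buyers $j$ for whom $V^0_j$ contains an item of positive score. Let $R$ be the number for whom it contains an acceptable item. A buyer counted in $Y$ either picks an item or is suspended, since $V^0_j\subseteq V^j_j$. By Claim~\ref{clm:warn},
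\begin{equation}\label{eq:Y}
\E[Y]\ \le\ \E[X]+3\nu+\varepsilon.
\end{equation}

To compare $R$ with $Y$, condition on $A$ and on $V^0_j$, which are independent of $j$'s perturbations. Let $\mu$ be the expected number of items of positive score in $V^0_j$. Buyer $j$ is counted in $Y$ with probability at least $1-e^{-\mu}\ge\min\{1,\mu\}/2$. By~\eqref{eq:doubling}, she is counted in $R$ with probability at most $\min\{1,2\mu+m2^{-L}\}$. Therefore,
\begin{equation}\label{eq:R}
\E[R]\ \le\ 4\E[Y]+\varepsilon.
\end{equation}

In expectation, $K/2$ of the $K$ pairs $(j,\ell)$ have $j\in B$. No price exceeds $2\pi$, so each such pair has positive score. Consequently, either $j$ is counted in $Y$, or $\ell\notin V^0$, or $\ell$ was reserved by an earlier buyer. At most $2\nu+\sum_{k\in B}r_k$ items lie outside $V^0$. Only the buyers counted in $R$ reserve anything, and buyer $k$ reserves at most $18h_k\le36(r_k+L)$ items. The pairs have distinct bidders and distinct items, so
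\begin{align*}
K/2&\le\E[Y]+36L\cdot\E[R]+37\,\E\Big[\sum_{k\in B}r_k\Big]+2\nu\\
&\le145L\cdot\E[Y]+36L\varepsilon+39\nu\\
&\le145L\cdot\E[X]+440L\nu+181L\varepsilon.
\end{align*}
The second inequality uses~\eqref{eq:R} and Claim~\ref{clm:warn}(ii), and the third uses~\eqref{eq:Y}. Finally, $\varepsilon\le N^22^{-L}/4\le2^{-5L/6}/4$, and so $362L\varepsilon\le1/32$ for $L\ge20$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:self}]
Write $\pi_t,K_t,X_t,\nu_t$ for the quantities above at scale $t$. We bound three sums over $t\in[L]$.

First, consider a pair in the matching for $\self^-$. Its value $p$ is at most $P^*=2\pi_1$. If $p>2\pi_L$, then the least $t$ with $p>2\pi_t$ has $\pi_t\ge p/4$. The remaining pairs have total value at most $2n2^{-L}P^*\le P^*/8$. Thus
\begin{equation}\label{eq:sumK}
\self^-\ \le\ 4\sum_t\pi_tK_t+P^*/8.
\end{equation}

Second, the event $i^*\in A$ has probability $1/2$, each scale has probability $1/L$, and the last step of the auction scales by $1/L$. Every pick has true value above $\pi_t$. Thus
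\begin{equation}\label{eq:sumX}
\sum_t\pi_t\,\E[X_t]\ \le\ 2L^2\cdot\SW_{\rm res}.
\end{equation}

Third, $\nu_t$ is the maximum size of a matching among the pairs with $o_{j\ell}\ge\theta_t$, where $\theta_t=\pi_t/(4L^2)$. Build a matching greedily in decreasing order of $o$. Its edges of weight at least $\theta_t$ form a maximal matching among these pairs, so there are at least $\nu_t/2$ of them. For an edge of weight $o$, the thresholds $\theta_t\le o$ sum to at most $2o$. Hence $\sum_t\theta_t\nu_t\le4\cdot\other$, that is,
\begin{equation}\label{eq:sumnu}
\sum_t\pi_t\nu_t\ \le\ 16L^2\cdot\other.
\end{equation}

Substitute Claim~\ref{clm:scale} into~\eqref{eq:sumK}, and apply~\eqref{eq:sumX}, \eqref{eq:sumnu} and $\sum_t\pi_t\le P^*$. This gives
\[
\self^-\ \le\ 2320L^3\cdot\SW_{\rm res}+56320L^3\cdot\other+P^*/4.\qedhere
\]
\end{proof}

\section{Single Item: A Negative Result}

We now show that Theorem~\ref{thm:single} is tight, and hence that no mechanism in the setting of Theorem~\ref{thm:multi} has a constant ratio.

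Let $n\ge4$, and let $T\ge2$ be the largest integer with $T^T\le n$, so that $T=\Theta(\log n/\log\log n)$. Bidder $i$'s signal is a pair $(z_i,y_i)\in\{0,\dots,T\}\times\{0,\dots,n+1\}$, and her null signal is $(0,0)$. Her value is
\[
v_i(\z,\y)=z_i+2+2\cdot\I\Big[\sum_ky_k>n\Big].
\]
This function is nondecreasing in every coordinate. It is subadditive over signals, because $v_i-z_i$ always lies in $\{2,4\}$.

The argument has three steps.
\begin{itemize}
\item We draw the $z_i$ so that each value is $T$ times less likely than the one below it. Some bidder is still likely to have $z_i=T$.
\item We draw $\y$ with sum exactly $n$. Any bidder with $z_j\ge1$ can then raise her value by lowering $z_j$ by one and raising $y_j$ by one. By truthfulness, her winning probability cannot drop.
\item After this change, her first coordinate is $T$ times as likely as before. Feasibility at the changed profiles forces the mechanism to give the item almost entirely to bidders with $z_j=0$.
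\end{itemize}

\begin{theorem}\label{thm:neg}
In this instance, with one item and two-dimensional signals, every truthful mechanism has approximation ratio at least $T/12=\Omega(\log n/\log\log n)$.
\end{theorem}

Draw $z_1,\dots,z_n$ independently, with $\Pr[z_i=a]$ proportional to $T^{-a}$, and let $\phi$ be their joint probability mass function. Let $D_c$ be the set of vectors of $n$ nonnegative integers with sum $c$. Draw $\y$ uniformly from $D_n$, independently of $\z$. Let $x_j(\z,\y)$ be bidder $j$'s winning probability in a truthful mechanism.

\begin{claim}\label{clm:mass}
$\E\big[\sum_jx_j(\z,\y)\,\I[z_j\ge1]\big]\le2/T$.
\end{claim}

\begin{proof}
Let $\y\in D_n$ and $z_j\ge1$, and let $\e_j$ be the $j$th unit vector. Bidder $j$'s value is $z_j+2$ at $(\z,\y)$ and $z_j+3$ at $(\z-\e_j,\y+\e_j)$. These profiles differ only in her signal, so (F1) gives $x_j(\z,\y)\le x_j(\z-\e_j,\y+\e_j)$. Also, $\phi(\z)=\phi(\z-\e_j)/T$. For each $j$, the map $(\z,\y)\mapsto(\z-\e_j,\y+\e_j)$ is injective and sends $\y$ into $D_{n+1}$. The expectation in the claim is therefore at most
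\[
\frac1{T|D_n|}\sum_{\z'}\ \sum_{\y'\in D_{n+1}}\phi(\z')\sum_jx_j(\z',\y')\ \le\ \frac{|D_{n+1}|}{T|D_n|}\ =\ \frac{2n}{T(n+1)}\ \le\ \frac2T.
\]
Here we used feasibility and $|D_c|=\binom{c+n-1}{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
On the support of the distribution, $v_j=z_j+2$ with $z_j\le T$. By Claim~\ref{clm:mass}, the expected welfare is at most $2+T\cdot(2/T)=4$.

On the other hand, $\sum_aT^{-a}\le2$, so $\Pr[z_i=T]\ge T^{-T}/2\ge1/(2n)$. Some bidder thus has $z_i=T$ with probability at least $1-e^{-1/2}>1/3$, and $\E[\opt]\ge T/3$. It follows that at some profile the ratio is at least $T/12$.
\end{proof}

\end{document}
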